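\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\Om}{O_{\mathrm m}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\re}{\operatorname{Re}}

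\begin{document}
\title{Berry--Esseen bounds and local Edgeworth expansions for Crump--Mode--Jagers trees of a given size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We stop a supercritical multi-type Crump--Mode--Jagers process at its $n$th event and count it with a bounded characteristic that depends on finitely many generations. Let $\rho_*$ be the real part of the second root of the Malthusian equation divided by the first. If events have sublinear hazard rates and $\rho_*<1/2$, we prove a Berry--Esseen bound of optimal order. The order changes from $n^{-1/2}$ to $n^{3\rho_*-3/2}$ at $\rho_*=1/3$. We also estimate all cumulants and prove a multivariate local limit theorem with an expansion to every order. No Markov property or balance condition is assumed. The results establish a conjecture of Janson (2004) on rates of convergence for irreducible P\'olya urns with bounded replacements. They also give joint local limit theorems for fringe trees and for degrees in sublinear preferential attachment trees.
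\end{abstract}

\noindent{\sc Key words and phrases}: Berry--Esseen bound, Crump--Mode--Jagers process, Edgeworth expansion, fringe trees, local limit theorem, P\'olya urn.

\noindent{\sc MSC 2020 Subject Classifications}: 60J80; 60F05; 60C05.

\section{Introduction}

In a Crump--Mode--Jagers branching process (CMJ-branching process), individuals reproduce independently at ages given by a point process. If the process is stopped on reaching size $n$, its genealogy yields recursive trees, search trees and preferential attachment trees \cite{HJ}. With several types it also yields P\'olya urns \cite{AK}. The usual statistics of these objects, such as the number of fringe trees of a given shape, are sums of a random characteristic over the population.

The law of large numbers for such sums is due to Nerman \cite{Nerman}. Central limit theorems were obtained by Janson \cite{J18} in the lattice case, by Iksanov, Kolesko and Meiners \cite{IKM} for general single-type processes, and by Kolesko, Ko{\l}odziejska and Meiners \cite{KKM} for several types. Berzunza Ojeda and Connor \cite{BC} allowed the characteristic to depend on a fixed number of generations, which covers fringe trees. These theorems describe the population at a deterministic time. Holmgren and Janson \cite[Problem 14.2]{HJ} asked for the fluctuations in the tree of size $n$, and that question is left open in \cite{BC}. Asymptotic normality at size $n$ is known when the statistic can be encoded by a suitable finite urn \cite{J04,HJS}.

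Much less is known about the accuracy of the normal approximation, or about point probabilities. Hwang \cite{Hwang} treated both for the number of nodes of an $m$-ary search tree and found a second phase transition. This number is asymptotically normal for $3\le m\le26$, but the error has the classical order $n^{-1/2}$ only for $m\le19$. Janson \cite[Remark 4.7]{J04} conjectured the same behaviour for general P\'olya urns, with the transition occurring when the second eigenvalue has real part one third of the first. For balanced urns with two colours, Kuntschik and Neininger \cite{KN} confirmed the conjecture in part; see also Flajolet, Gabarr\'o and Pekari \cite{FGP}. These works rest on exact recursions in $n$ or on explicit generating functions. Neither is available for a general CMJ-branching process.

In this paper we prove such results for a wide class of CMJ-branching processes, counted with bounded tree functionals that depend on finitely many generations. Theorem \ref{T1} gives the mean and covariance at size $n$ and estimates all higher cumulants. Theorem \ref{T2} shows that Hwang's rates hold throughout the class. Theorem \ref{T3} expands the joint point probabilities with an error smaller than any prescribed power of $n$. Janson's conjecture follows for irreducible urns with bounded replacements and any number of colours, balanced or not. The asymptotic normality asked for in \cite[Problem 14.2]{HJ} also follows for this class, and under an aperiodicity condition it holds in total variation.

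Section \ref{S2} defines the process, and Section \ref{S3} states the assumptions and results. Applications are given in Section \ref{S4}. Section \ref{S5} contains estimates at deterministic times. In Section \ref{S6} we use them to expand the characteristic function at size $n$, and in Section \ref{S7} we deduce the main results.

\paragraph{Notation.} The letters $c,C$ denote positive constants that may change from line to line. We write $X=\Om(g)$ if $\|X\|_{L^p}\le C_p\,g$ for every finite $p$. For $q\in\mathbb N_0^d$ we use the multi-index notation $|q|$, $q!$ and $\theta^q$, and $\kappa_q(X)$ is the cumulant of order $q$ of a random vector $X$. The standard normal density on $\R^d$ is $\phi$, and $\Phi$ is its distribution function when $d=1$. The Hermite polynomials are defined by $e^{\theta\cdot y-\theta\cdot\theta/2}=\sum_qH_q(y)\theta^q/q!$. A hat denotes the Laplace transform.

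\section{The CMJ-branching process and characteristics}\label{S2}

There are finitely many types. The \emph{life} of an individual is a sequence of \emph{events}, at ages $0<E_1<E_2<\cdots$. We put $E_k=\infty$ if there are fewer than $k$ events. Each event carries a mark from a finite set. The mark specifies the ordered list of the types of the children born at that event, and the list may be empty. The law of a life depends only on the type. Each child, given its type, starts an independent copy of the process. Initially there is a fixed finite nonempty set of ancestors, born at time $0$.

We write $X_1\le X_2\le\cdots$ for the ages at which an individual has its children, and $S(u)$ for the birth time of $u$. A subscript $u$ means that a quantity is computed in the process formed by $u$ and its descendants, with time measured from $S(u)$. For a single ancestor, $\A^{(j)}$ is the $\sigma$-algebra generated by the lives in generations $0,\dots,j$, and $\A^{(-1)}$ is trivial.

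A \emph{characteristic} $\varphi$ is a random function of time that vanishes on $(-\infty,0)$ and is determined by the process of a single ancestor. As in \cite{BC}, it is \emph{$h$-dependent} if it is $\A^{(h)}$-measurable. The process counted with $\varphi$ is
\[
\cZ^\varphi_t=\sum_u\varphi_u(t-S(u)).
\]
Let $\psi(t)=\#\{k:E_k\le t\}$. Then $Z_t=\cZ_t^\psi$ is the total number of events up to time $t$, and we put
\[
\tau_n=\inf\{t:Z_t\ge n\}.
\]

Let $\mathcal T_t$ be the family forest at time $t$. Each vertex is labelled with its type and with the marks of its events so far, but the times of the events are forgotten. Given an $\R^d$-valued function $f$ of such labelled trees, we consider the characteristic
\[
\varphi(t)=f(\mathcal T_t)\one_{[0,\infty)}(t).
\]
Thus $\cZ^\varphi_t$ is the sum of $f$ over the fringe subtrees of $\mathcal T_t$, a fringe subtree being a vertex together with all its descendants. Our object of study is
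\[
F_n=\cZ^\varphi_{\tau_n},\qquad\text{conditioned on }\tau_n<\infty .
\]
If there is one ancestor and each event is a single birth, then $\mathcal T_{\tau_n}$ has $n+1$ vertices.

\section{The main results}\label{S3}

\subsection{Assumptions on the birth point process}

We assume that there are constants $B<\infty$ and $\gamma\in[0,1)$ such that the following hold for every type.
\begin{enumerate}[label=(\textbf{A.\arabic*}),series=A]
\item\label{A1} An event produces at most $B$ children, and at most $B$ events of a life produce none.
\item\label{A2} Put $E_0=0$. Given the ages and marks of the first $k\ge0$ events, the probability that $E_{k+1}>t\ge E_k$ is $\exp(-\int_{E_k}^tr_k(s)\,\dd s)$. The hazard rate $r_k$ may depend on these ages and marks, and satisfies $0\le r_k\le B(1+k)^\gamma$.
\end{enumerate}
Let $\mu_{ij}(\dd t)$ be the mean number of children of type $j$ born to a parent of type $i$ at an age in $\dd t$.
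\begin{enumerate}[resume*=A]
\item\label{A3} For large $t$, the matrix $\mu([0,t])$ is irreducible and has spectral radius greater than $1$.
\end{enumerate}

By \ref{A1}--\ref{A2}, $\mu$ has a density, and $\hat\mu(z)$ converges for $\re z>0$ (see Lemma \ref{Llife}). A \emph{root} is a solution of $\det(I-\hat\mu(z))=0$ with $\re z>0$. By the Riemann--Lebesgue lemma, each half-plane $\re z\ge x>0$ contains finitely many roots. The Malthusian parameter $\alpha>0$ is the root at which $\hat\mu$ has Perron eigenvalue $1$. Define
\[
\rho_*=\max\{\re z/\alpha:\ z\ne\alpha\text{ is a root}\},
\]
with $\rho_*=0$ if there is no other root. If $\rho_*>0$, let $k_*$ be the largest order of a pole of $(I-\hat\mu(z))^{-1}$ on the line $\re z=\alpha\rho_*$.
\begin{enumerate}[resume*=A]
\item\label{A4} $\rho_*<1/2$.
\end{enumerate}
Asymptotic normality can fail when $\rho_*>1/2$, as it does for $m$-ary search trees with $m\ge27$ \cite{CH}.

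\subsection{Assumptions on the random characteristics}

These assumptions concern the process with one ancestor. Measurability is understood up to null sets.
\begin{enumerate}[label=(\textbf{C.\arabic*})]
\item\label{C1} The function $f$ is bounded and depends only on the labelled vertices in generations $0,\dots,h$. In particular, $\varphi$ is $h$-dependent.
\item\label{C2} For each $(s,\theta)\in\R\times\R^d$ with $\theta\ne0$, there are a time $t$ and a type of the ancestor for which $sZ_t+\theta\cdot\cZ_t^\varphi$ is not $\A^{(h)}$-measurable.
\item\label{C3} The function $f$ is $\Z^d$-valued, and there is $t_0$ with the following property. For all $t\ge t_0$, all types of the ancestor and all $(s,\theta)\notin2\pi\Z^{1+d}$, the variable $\exp(\ii sZ_t+\ii\theta\cdot\cZ^\varphi_t)$ is not $\A^{(h)}$-measurable.
\end{enumerate}
Condition \ref{C2} excludes linear relations between the counts and the size. Condition \ref{C3} also excludes congruences. It implies \ref{C2}, and is needed only for the local theorem.

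\subsection{Main results}

Write $\Sigma_n=\Cov(F_n)$ and $F_n^*=\Sigma_n^{-1/2}(F_n-\E F_n)$. Define
\begin{equation}\label{rate}
\Delta_n=\begin{cases}
n^{-1/2},&\rho_*<1/3,\\
n^{-1/2}(\log n)^{3k_*-2},&\rho_*=1/3,\\
n^{3\rho_*-3/2}(\log n)^{3k_*-3},&1/3<\rho_*<1/2.
\end{cases}
\end{equation}

\begin{theorem}\label{T1}
Suppose that \ref{A1}--\ref{A4} and \ref{C1}--\ref{C2} hold. There are constants $\kappa_q$ such that, for all $q\ne0$ and $\rho>\rho_*$,
\begin{equation}\label{cum}
\kappa_q(F_n)=\kappa_q\,n+O(n^{|q|\rho}).
\end{equation}
In particular, $\E F_n=\mathbf mn+O(n^\rho)$ and $\Sigma_n=\Sigma n+O(n^{2\rho})$ for a vector $\mathbf m$ and a matrix $\Sigma$. The matrix $\Sigma$ is positive definite, and the third cumulants are $O(n^{3/2}\Delta_n)$.
\end{theorem}

\begin{theorem}\label{T2}
Suppose that \ref{A1}--\ref{A4} and \ref{C1}--\ref{C2} hold and that $d=1$. Then
\begin{equation}\label{BE}
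\sup_{y\in\R}|\P(F_n^*\le y)-\Phi(y)|=O(\Delta_n).
\end{equation}
If $\rho_*>1/3$ and $k_*=1$, the left side equals $n^{3\rho_*-3/2}\big(|\Pi(\log n)|+O(n^{-\eta})\big)$ for some $\eta>0$, where $\Pi(t)$ is a finite linear combination of functions $e^{\ii bt}$ with $b\in\R$.
\end{theorem}

\begin{theorem}\label{T3}
Suppose that \ref{A1}--\ref{A4}, \ref{C1} and \ref{C3} hold. Let $\rho_*<\rho<1/2$ and $\varepsilon_n=n^{-1/6}+n^{\rho-1/2}$. Then $\beta_q(n):=\E H_q(F_n^*)=O(\varepsilon_n^{|q|})$ for every $q$. For each $k\ge2$, and with $y=\Sigma_n^{-1/2}(x-\E F_n)$,
\begin{equation}\label{Edge}
\P(F_n=x)=\frac{\phi(y)}{\sqrt{\det\Sigma_n}}\Big(1+\sum_{3\le|q|\le k}\frac{\beta_q(n)}{q!}H_q(y)\Big)+\mathcal R_{n,k}(x),\qquad x\in\Z^d,
\end{equation}
where
\begin{equation}\label{Edgeerr}
n^{d/2}\sup_x|\mathcal R_{n,k}(x)|+\sum_x|\mathcal R_{n,k}(x)|=O(\varepsilon_n^{k+1}).
\end{equation}
For $k=2$ the right side can be replaced by $O(\Delta_n)$. Thus the Gaussian approximation holds at rate $\Delta_n$ both locally and in total variation.
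\end{theorem}

\begin{remark}
The exponents in \eqref{BE} cannot be improved. If $F_n$ is integer-valued, Chebyshev's inequality shows that it has an atom of mass at least $cn^{-1/2}$. For such statistics the rate is therefore exactly $n^{-1/2}$ whenever $\rho_*<1/3$. For $\rho_*>1/3$ the function $\Pi$ may vanish, for instance by symmetry, but the rate is attained by $m$-ary search trees with $20\le m\le26$ \cite{Hwang}.
\end{remark}

The proof has two parts. First we construct a polynomial $\Lambda$ such that the coefficient of $\theta^q$ in
\[
\E\exp\big(\theta\cdot(\cZ_t^\varphi-\mathbf mZ_t)-\Lambda(\theta)Z_t\big)
\]
is $O(e^{|q|\rho\alpha t})$. The exponential is compensated by the random size $Z_t$, and each coefficient of $\Lambda$ is chosen to remove the Malthusian term from one renewal equation. This is inspired by Hwang's device \cite{Hwang} of removing the Gaussian part of a generating function before estimating its coefficients.

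Secondly we pass to size $n$, where the compensator becomes the constant $n\Lambda(\theta)$. We integrate over the time at which the process leaves the state $Z_t=n$, and impose this constraint by Fourier inversion, in the manner of Bartlett \cite{Bartlett} and Holst \cite{Holst}. After conditioning on the first $n^{1/K}$ individuals, with $K$ large, the Fourier integral can be evaluated to any order. The small powers of $n$ lost in this step matter only for the third cumulant. There we recover them by comparing different choices of the initial segment.

The method uses hazard rates, so it does not cover lattice birth times. We also do not treat $\rho_*\ge1/2$, or characteristics that depend on unboundedly many generations.

\section{Application to fringe trees and urns}\label{S4}

\begin{example}[preferential attachment]\label{ExPA}
Let each new vertex attach to an existing vertex of outdegree $k$ with probability proportional to $w_k=(k+1)^\gamma$, where $0<\gamma<1$. This is the single-type process in which every event is one birth and $r_k=w_k$ \cite{RTV}. Conditions \ref{A1}--\ref{A3} are clear, and Lemma \ref{LPA} gives
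\[
\rho_*<\gamma/(1+\gamma).
\]
So \ref{A4} holds for every $\gamma<1$, and $\Delta_n=n^{-1/2}$ at least for $\gamma\le1/2$.

Let $F_n$ count either the fringe subtrees isomorphic to $d$ distinct finite trees, or the vertices of outdegrees $0,\dots,d-1$. Then \ref{C1} holds. To verify \ref{C3}, suppose that $\exp(\ii sZ_t+\ii\theta\cdot\cZ_t^\varphi)$ is $\A^{(h)}$-measurable for some $t>0$. With positive probability, generations $0,\dots,h+1$ of $\mathcal T_t$ form a path. Given $\A^{(h)}$, this path can then be continued by a longer path followed by an arbitrary finite tree $T$, each with positive probability. Hence $\sum_{v\in T}(s+\theta\cdot f(T_v))$, where $T_v$ is the fringe subtree at $v$, has a value $g$ modulo $2\pi$ that does not depend on $T$.

If the root of $T$ has $k$ children, it follows that $s+\theta\cdot f(T)\equiv(1-k)g$. Large stars have $f(T)=0$, so $g\equiv s\equiv0$. Each coordinate vector is a value of $f$, so $\theta\equiv0$. Therefore Theorems \ref{T1}--\ref{T3} hold for these counts with no further hypothesis.
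\end{example}

\begin{example}[P\'olya urns]
A ball of colour $i$ has activity $a_i>0$, and balls are drawn with probability proportional to activity. When colour $i$ is drawn, $\xi_{ij}$ balls of colour $j$ are added. Here $(\xi_{ij})_j$ is a bounded random integer vector with $\xi_{ij}\ge-\delta_{ij}$. Suppose that $\mathsf A=(a_i\E\xi_{ij})$ is irreducible, with eigenvalues $\lambda_1>\re\lambda_2\ge\cdots$ and $\lambda_1>0$.

Following \cite{AK}, regard a ball as an individual with one event. The event occurs at rate $a_i$ and produces $\xi_{ij}+\delta_{ij}$ children of type $j$. Then
\[
I-\hat\mu(z)=\operatorname{diag}(z+a_i)^{-1}(zI-\mathsf A).
\]
Thus $\rho_*=\max(0,\re\lambda_2/\lambda_1)$, and $k_*$ is the size of the largest Jordan block among the eigenvalues with real part $\re\lambda_2$.

A linear statistic of the composition satisfies \ref{C1} with $h=0$. It satisfies \ref{C2} unless every draw changes it by the same amount. Indeed, any possible draw can be appended to a suitable history without altering the ancestor's life. So \eqref{BE} holds for every other linear statistic as soon as $\re\lambda_2<\lambda_1/2$. These are the rates conjectured in \cite[Remark 4.7]{J04}, with logarithmic factors at the transition and for nontrivial Jordan blocks. Theorem \ref{T1} also gives convergence of all moments, proved for balanced urns in \cite{JP}.

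For the local theorem, classify the draws by colour and outcome, and let $F_n$ count the draws in all classes but one. The composition is an affine function of $(n,F_n)$. Appending one draw changes $(Z_t,\cZ^\varphi_t)$ by $(1,0)$ or by $(1,e_j)$, where $e_j$ is a coordinate vector. These vectors generate $\Z^{1+d}$, so \ref{C3} holds.
\end{example}

\begin{example}[$m$-ary search trees]
Events are now keys. A node holding $k\le m-2$ keys receives another at rate $k+1$, and its $(m-1)$th key produces $m$ empty children \cite{HJ}. Here
\[
\hat\mu(z)=\frac{m!}{(z+1)\cdots(z+m-1)}.
\]
The roots are simple, $\rho_*<1/3$ for $m\le19$, and $1/3<\rho_*<1/2$ for $20\le m\le26$ \cite{CH,Hwang}. For $d=1$, condition \ref{C2} holds as soon as the statistic differs on two search trees that have the same number of keys and agree in generations $0,\dots,h$. Theorem \ref{T2} extends Hwang's bounds to every such statistic satisfying \ref{C1}, for example to nondegenerate counts of fringe trees or protected nodes.
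\end{example}

\begin{example}[arbitrary lifetimes]
Let individuals give birth at rate $b$ during a lifetime $\mathsf L$ with an arbitrary law such that $b\,\E\mathsf L>1$. The hazard rate given the earlier births is at most $b$, and $\mu$ has the nonincreasing density $b\,\P(\mathsf L>t)$. Hence $\hat\mu(z)$ is not real when $z$ is not real, and $\rho_*=0$. The rate $n^{-1/2}$ therefore holds under \ref{C1}--\ref{C2}, although the process is in general not Markovian.
\end{example}

\section{Auxiliary results}\label{S5}

From now on we assume \ref{A1}--\ref{A4} and \ref{C1}--\ref{C2}. We rescale time so that $\alpha=1$, and fix an irrational $\rho\in(\rho_*,1/2)$. It suffices to prove the theorems for such $\rho$.

Put $r(t)=r_k(t)$ for $E_k\le t<E_{k+1}$, and $R_t=\cZ^r_t$. Then $Z$ is a counting process with unit jumps and stochastic intensity $R$ in the natural filtration of the population; see \cite{Bremaud} for this notion. By \ref{A1}, \ref{A2} and \ref{C1},
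\begin{equation}\label{lin}
R_t+|\cZ_t^\varphi|\le C(1+Z_t).
\end{equation}
So $Z$ is dominated by a linear birth process. In particular, $Z_t$, $R_t$ and $\cZ^\varphi_t$ have moments of all orders, locally bounded in $t$. Moreover, $Z_t$ and $\cZ^\varphi_t$ are continuous in $t$ in every $L^p$.

Call a child \emph{early} if it is born at one of the first $L$ events of its parent and at an age of at most $L$. By \ref{A3} we can fix $L$ so that the mean matrix of early children is irreducible with spectral radius greater than $1$.

In the rest of this section there is one ancestor, of arbitrary type.

\subsection{A single life and the renewal equation}

\begin{lemma}\label{Llife}
For each $\epsilon>0$ there is a function $\Xi(\epsilon)$ of the life such that
\[
\sum_{j:\,a\le E_j<\infty}e^{-\epsilon(E_j-a)}\le\Xi(\epsilon)\,(1+\psi(a-))\qquad\text{for all }a\ge0.
\]
Each moment of $\Xi(\epsilon)$ is bounded in terms of its order, $\epsilon$, $B$ and $\gamma$. In particular, $\sum_ie^{-\epsilon X_i}=\Om(1)$ and $\psi(t)=\Om(e^{\epsilon t})$.
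\end{lemma}

\begin{proof}
Given the past, $E_{i+1}-E_i$ dominates an exponential variable with rate $B(1+i)^\gamma$. So for $j\ge k\ge1$,
\[
\big\|e^{-\epsilon(E_j-E_k)}\one_{\{E_j<\infty\}}\big\|_{L^p}\le\prod_{i=k}^{j-1}\Big(1+\frac{p\epsilon}{B(1+i)^\gamma}\Big)^{-1/p}\le e^{-c_p(j^{1-\gamma}-k^{1-\gamma})}.
\]
The sum $\Xi_k$ of these variables over $j\ge k$ is therefore $\Om(k^\gamma)$. Put $\Xi(\epsilon)=\sup_k\Xi_k/k$. Its $p$th moment is at most $C_p\sum_kk^{-p(1-\gamma)}$, which is finite for large $p$. The stated inequality follows on taking $k=1+\psi(a-)$.
\end{proof}

An \emph{exponential polynomial} is a finite linear combination of functions $t^je^{zt}$, and the numbers $z$ are its exponents. In the next lemma, functions are vectors indexed by the types.

\begin{lemma}\label{Lren}
Let $x>0$ be the real part of no root. Let $g=g_0+g_1$ on $[0,\infty)$, where $g_1=O(e^{xt})$ is measurable and $g_0$ is an exponential polynomial with exponents in $\re z>x$. Then the locally bounded solution of $y=g+\mu*y$ satisfies
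\[
y(t)=\sum_{\re z>x}\operatorname{Res}\big(e^{zt}(I-\hat\mu(z))^{-1}\hat g(z)\big)+O(e^{xt}),\qquad t\ge0 .
\]
\end{lemma}

\begin{proof}
We have $y=g+U*g$, where $U$ is the density of $\sum_{j\ge1}\mu^{*j}$. The structure theorem for resolvents of integrable matrix kernels \cite[Chapter 7]{GLS} states that $U=U_0+U_1$, where $U_0$ is an exponential polynomial whose exponents are the roots in $\re z>x$, and $\int_0^\infty e^{-xt}|U_1(t)|\,\dd t<\infty$. Thus $g_1+U_1*g_1=O(e^{xt})$. The integrals $\int_0^tU_0(t-s)g_1(s)\,\dd s$ and $\int_0^tU_1(s)g_0(t-s)\,\dd s$ can be extended to $(0,\infty)$ with an error $O(e^{xt})$. Hence $y$ is an exponential polynomial with exponents in $\re z>x$, plus $O(e^{xt})$. This exponential polynomial is identified by the poles of $\hat y=(I-\hat\mu)^{-1}\hat g$.
\end{proof}

By the Perron--Frobenius theorem, the pole of $(I-\hat\mu(z))^{-1}$ at $1$ is simple, with residue $\mathbf v\mathbf u^\top$ for strictly positive vectors $\mathbf u,\mathbf v$. So if $g=O(e^{xt})$, then $y=O(e^{xt})$ when $x>1$, and
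\begin{equation}\label{ren}
y(t)=(\mathbf u\cdot\hat g(1))\,e^t\,\mathbf v+O(e^{xt})\qquad\text{when }\rho_*<x<1.
\end{equation}

\subsection{A compensated exponential}

Let $c_q$, for $1\le|q|<1/\rho$, be real numbers to be chosen. Write $\sum_qc_q\theta^q=\mathbf m\cdot\theta+\Lambda(\theta)$, where $\Lambda$ has no linear term, and let $\Sigma$ be the Hessian of $\Lambda$ at $0$. Put $G_t=\cZ^\varphi_t-\mathbf mZ_t$ and consider the formal power series
\begin{equation}\label{Y}
Y_t=\exp\big((\zeta-\Lambda(\theta))Z_t+\upsilon R_t+\theta\cdot G_t\big)=\sum_{\nu=(p,p',q)}Y_t^\nu\,\zeta^p\upsilon^{p'}\theta^q .
\end{equation}
Note that $Y_t=1$ for $t<0$. The \emph{degree} of $\nu$ is $|\nu|=p+p'+|q|$, and its \emph{weight} is $w(\nu)=p+p'+\rho|q|$.

\begin{proposition}\label{Ptilt}
The numbers $c_q$ can be chosen, independently of the ancestor's type, so that for all $\nu\ne0$ and $j\ge-1$,
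\begin{equation}\label{tilt}
\E[Y_t^\nu\mid\A^{(j)}]=\Om(e^{w(\nu)t}),\qquad t\in\R .
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $|\nu|$, and may assume $t\ge0$. Decomposing at the ancestor gives
\[
Y_t=e^{\chi(t)}\prod_iY_{i,t-X_i},\qquad\chi(t)=\Big(\zeta-\sum_qc_q\theta^q\Big)\psi(t)+\upsilon r(t)+\theta\cdot\varphi(t).
\]
Hence
\begin{equation}\label{rec}
Y^\nu_t=\sum_iY^\nu_{i,t-X_i}+D_t^\nu,
\end{equation}
where $D^\nu_t$ is a finite linear combination of terms
\begin{equation}\label{terms}
[e^{\chi(t)}]^{\nu_0}\sum_{i_1,\dots,i_l\text{ distinct}}\ \prod_{a=1}^lY^{\nu_a}_{i_a,t-X_{i_a}},\qquad\nu_0+\dots+\nu_l=\nu,\quad\nu_1,\dots,\nu_l\notin\{0,\nu\}.
\end{equation}
Here $l\ge0$, and $[e^{\chi(t)}]^{\nu_0}$ denotes a coefficient of $e^{\chi(t)}$. This coefficient is $\A^{(h)}$-measurable and bounded by $C(1+\psi(t))^{|\nu_0|}$.

For $j\ge h$, the conditional expectation of each product in \eqref{terms} given $\A^{(j)}$ factorizes over the children. Condition on $\A^{(0)}$, and use independence, Minkowski's inequality and the induction hypothesis. Every conditional $L^p$ norm of the conditional expectation of \eqref{terms} is then at most
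\[
C_p(1+\psi(t))^{|\nu_0|}\prod_{a=1}^l\sum_ie^{w(\nu_a)(t-X_i)}.
\]
Lemma \ref{Llife} now gives
\begin{equation}\label{Dbound}
\E[D_t^\nu\mid\A^{(j)}]=\Om(e^{w(\nu)t}).
\end{equation}
By Jensen's inequality this holds for $j<h$ as well.

By \eqref{rec}, the vector $y=\E Y^\nu$ solves the renewal equation with $g=\E D^\nu$. There are three cases.
\begin{itemize}
\item If $w(\nu)>1$, then $y=O(e^{w(\nu)t})$ by Lemma \ref{Lren}.
\item If $w(\nu)=1$, then $q=0$ because $\rho$ is irrational, and $D^\nu$ is $\psi$ or $r$. So $g=O(e^{\rho t})$, and \eqref{ren} gives $y=O(e^t)$.
\item If $w(\nu)<1$, then $\nu=(0,0,q)$ with $|q|<1/\rho$. In this case $D^\nu$ is $-c_q\psi$ plus terms that involve only coefficients chosen earlier. Since $\mathbf u\cdot\widehat{\E\psi}(1)>0$, there is a unique $c_q$ for which $\mathbf u\cdot\hat g(1)=0$. With this choice, \eqref{ren} gives $y=O(e^{w(\nu)t})$.
\end{itemize}
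This proves \eqref{tilt} for $j=-1$. The statement for $j$ follows from that for $j-1$, applied to the children, by \eqref{rec}, \eqref{Dbound} and Lemma \ref{Llife}.
\end{proof}

\subsection{Conditional variances and characteristic functions}

\begin{lemma}\label{Lvar}
\begin{enumerate}[label=(\textbf{\roman*})]
\item $Z_t+R_t=\Om(e^t)$ and $G_t=\Om(e^{t/2})$. Moreover, $e^{-t}\E Z_t$ has a positive limit.
\item The matrix $\Sigma$ is positive definite.
\item For large $t$ and all $(s,\theta)\in\R^{1+d}$,
\[
\E\Var(sZ_t+\theta\cdot G_t\mid\A^{(h)})\ge c\,(s^2e^{2t}+|\theta|^2e^t).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The claims about $Z$ and $R$ follow from \eqref{tilt} and \eqref{ren}. Substituting $\zeta=\Lambda(\theta)$ and $\upsilon=0$ in \eqref{Y} gives $e^{\theta\cdot G_t}$. So a moment of $G_t$ of order $k$ is a linear combination of the $\E Y_t^{(p,0,q)}$ with $2p+|q|\le k$, and is $O(e^{kt/2})$. This proves (i). The cases of degree at most two in \eqref{tilt} also give
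\begin{equation}\label{low}
\E[G_t\mid\A^{(h)}]=\Om(e^{\rho t}),\qquad\E[Z_tG_t]=O(e^{(1+\rho)t}),\qquad\E[G_tG_t^\top]=\Sigma\,\E Z_t+O(e^{2\rho t}).
\end{equation}

In particular, $\Sigma$ is positive semidefinite. Suppose that $\theta^\top\Sigma\theta=0$ for some $\theta\ne0$. Let $V(t)$ be the vector, indexed by the ancestor's type, of the numbers $\E\Var(\theta\cdot G_t\mid\A^{(h)})$. It is continuous and $O(e^{2\rho t})$, and by \ref{C2} it is not identically zero. Conditioning on $\A^{(h+1)}$ instead of $\A^{(h)}$ shows that $V\ge\mu*V$. Hence $\hat V(x)\ge\hat\mu(x)\hat V(x)$ for $2\rho<x<1$. This is impossible, because $\hat\mu(x)$ is irreducible with spectral radius greater than $1$. This proves (ii).

For (iii), note that $\P(E_1>a)>0$ for every $a$. Given $E_1>a$, the life shifted by $a$ still satisfies \ref{A1}--\ref{A2}. Since $\E[Z_t\mid\A^{(0)}]\le Ce^t\sum_ke^{-E_k}$, Lemma \ref{Llife} gives $\E[Z_t\mid E_1>a]\le Ce^{t-a}$, with $C$ independent of $a$. Fixing $a$ large and comparing with $\E Z_t$, we obtain $\Var Z_t\ge ce^{2t}$ for large $t$. Apply this to the individuals of generation $h+1$ to get $\E\Var(Z_t\mid\A^{(h)})\ge ce^{2t}$. By \eqref{low} and (ii), $\E\Var(\theta\cdot G_t\mid\A^{(h)})\ge c|\theta|^2e^t$, while $\E\Cov(Z_t,G_t\mid\A^{(h)})=o(e^{3t/2})$. These three estimates prove (iii).
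\end{proof}

\begin{lemma}\label{Ldecay}
There is a closed ball $\Theta$ of positive radius about $0$ such that, for large $t$, all $|s|\le\pi$ and all $\theta\in\Theta$,
\[
\E\big|\E[e^{\ii sZ_t+\ii\theta\cdot G_t}\mid\A^{(h)}]\big|\le1-c\min(1,\,s^2e^{2t}+|\theta|^2e^t).
\]
Under \ref{C3} the same holds with $\Theta=[-\pi,\pi]^d$.
\end{lemma}

\begin{proof}
Let $1-D(t)$ be the maximum of the left side over the types, and put $v(t)=s^2e^{2t}+|\theta|^2e^t$. Let $X=sZ_t+\theta\cdot G_t$, and let $X'$ be a conditionally independent copy given $\A^{(h)}$. By Lemma \ref{Lvar},
\[
\E\big|\E[e^{\ii X}\mid\A^{(h)}]\big|^2=\E\cos(X-X')\le1-cv(t)+Cv(t)^2 .
\]
So there are $t_0$ and $v_0>0$ such that
\begin{equation}\label{small}
D(t)\ge cv(t)\qquad\text{if }t\ge t_0\text{ and }v(t)\le v_0 .
\end{equation}

Next we claim that
\begin{equation}\label{prop}
D(t)\ge c\inf_{b-L\le b'\le b}D(b'),\qquad t\ge b\ge L.
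\end{equation}
Let $u$ be the first individual born at or after time $t-b$, with a fixed rule for ties. With positive probability there is an infinite line of early children, and on that event $S(u)\le t-b+L$. The choice of $u$ does not involve its own life or those of its descendants. Condition on all lives except those more than $h$ generations below $u$ in its subtree. This determines $\A^{(h)}$ and the contribution of every individual outside that subtree. So \eqref{prop} follows from Jensen's inequality.

Let $t\ge t_1=t_0+L$ and $v(t)>v_0$. If $v(t_1)\le v_0$, choose $b$ with $v(b)=v_0$. Then \eqref{small} and \eqref{prop} give $D(t)\ge c$. Otherwise take $b=t_1$. The function $D$ is continuous in $(b',s,\theta)$. By compactness it suffices to show that $D(b')>0$ when $t_0\le b'\le t_1$ and $v(t_1)\ge v_0$. Under \ref{C3} this holds for $\theta\in[-\pi,\pi]^d$, provided $t_0$ was chosen large.

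Without \ref{C3} it is enough to check positivity at $\theta=0$, since by compactness it then persists for small $\theta$. By \eqref{lin} and \ref{A3}, both $\P(Z_a=0)$ and $\P(Z_a=1)$ are positive for all large $a$. Hence $|\E e^{\ii sZ_a}|<1$ for $0<|s|\le\pi$. Applying this to an individual of generation $h+1$ gives $D(b')>0$, again for large $t_0$.
\end{proof}

\section{An expansion for the characteristic function at size $n$}\label{S6}

We return to the given set of ancestors. Fix $\delta=1/100$ and an integer $K\ge10/(\frac12-\rho)$. Throughout this section, $M$ and $n$ are large integers with
\begin{equation}\label{Mn}
M^K\le n\le M^{2K}.
\end{equation}
A quantity is \emph{negligible} if it is $O(M^{-A})$ for every $A$. All estimates are uniform under \eqref{Mn}. Put $\bar F_n=F_n-\mathbf mn$ and $\theta_n=n^{-1/2}M^{2\delta}$.

\begin{proposition}\label{Pmain}
For every $A>0$ there are polynomials $P(\theta)=\sum_qP_q\theta^q$ of bounded degree, depending on $M$ and $n$, such that uniformly for $\theta\in\Theta$,
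\[
\E e^{\ii\theta\cdot\bar F_n}=e^{n\Lambda(\ii\theta)}P(\ii\theta)\,\one_{\{|\theta|\le\theta_n\}}+O(n^{-A}).
\]
Moreover, $P_0=1+O(n^{-A})$, and $P_q=O((M^4n^\rho)^{|q|})$ for $q\ne0$.
\end{proposition}

List the individuals in order of birth as $u_1,u_2,\dots$, with a fixed rule for ties. Let $\sigma=S(u_M)$, with $\sigma=\infty$ if there are fewer than $M$ individuals. Let $\F$ be generated by the lives of $u_1,\dots,u_M$, and let $\cL$ be the set of their children that are not among them. Each $u_{i+1}$ is determined by the lives of its predecessors. So, given $\F$, the members of $\cL$ start independent copies of the process.

We parametrize time by $\ell\ge1$ and put
\[
t=\sigma+\log\ell,\qquad\omega_u=e^{-(S(u)-\sigma)}\le1\quad(u\in\cL).
\]
Let $Z^\circ,R^\circ,G^\circ$ be the contributions of $u_1,\dots,u_M$ to $Z_t,R_t,G_t$. Let $Z_u,R_u,G_u$ be the contributions of the subtree of $u\in\cL$, whose age is $\log(\ell\omega_u)$. Finally, put
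\[
\ell_-=nM^{-1-2\delta},\qquad\ell_+=nM^{-1+\delta},\qquad I=[\sigma+\log\ell_-,\ \sigma+\log\ell_+],
\]
with $I=\emptyset$ if $\sigma=\infty$.

\begin{lemma}\label{Learly}
There is an $\F$-measurable event $\Omega_M\subseteq\{\sigma<\infty\}$ such that $\P(\{\sigma<\infty\}\setminus\Omega_M)$ is negligible and, on $\Omega_M$:
\begin{enumerate}[label=(\textbf{\roman*})]
\item at least $cM$ members of $\cL$ have $\omega_u\ge e^{-L}$;
\item $\sum_{u\in\cL}\omega_u^{\rho/2}\le CM^{1+\delta}$;
\item $Z^\circ+R^\circ+|G^\circ|\le CM^{1+\delta}\ell^{\rho/2}$ for all $\ell\ge1$.
\end{enumerate}
Moreover, $\P(\tau_n<\infty,\ \tau_{n+1}\notin I)$ is negligible.
\end{lemma}

\begin{proof}
Weight the types by the right Perron vector of the mean matrix of early children. Consider the total weight of the early children of $u_i$ minus the weight of $u_i$. It is bounded, and its conditional mean given the preceding lives is at least $c$. By Azuma's inequality, outside an event of probability $O(e^{-cM})$, the sum over $i\le M$ is at least $cM$ whenever $\sigma<\infty$. All these children are born by time $\sigma+L$, so (i) follows.

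Outside an event of negligible probability, $\Xi_{u_i}(\rho/2)\le M^\delta$ for all $i\le M$. By \ref{A1}, at most $(B+1)M$ events occur strictly before $\sigma$. By Lemma \ref{Llife}, the sum of $e^{-\rho(t'-\sigma)/2}$ over the event times $t'\ge\sigma$ of $u_1,\dots,u_M$ is then at most $CM^{1+\delta}$. This gives (ii) and (iii).

For the last claim, the same count of events shows that $\tau_n<\infty$ implies $\sigma<\infty$. Condition on $\F$ and work on $\Omega_M$. At $\ell=\ell_-$, Lemma \ref{Lvar} together with (ii) and (iii) gives $Z_t=\Om(nM^{-\delta})$. So $Z_t\ge n$ has negligible probability. At $\ell=\ell_+$, each individual in (i) has $Z_u\ge c\ell$ with probability at least $c$, by the Paley--Zygmund inequality. By independence, $Z_t\ge cM\ell_+>n+1$ except with probability $O(e^{-cM})$.
\end{proof}

In particular, $\P(\tau_n<\infty=\tau_{n+1})$ decays faster than any power of $n$. Summing over $n$ shows that
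\begin{equation}\label{surv}
\P(\tau_n<\infty)-\P(\tau_k<\infty\text{ for all }k)\quad\text{is negligible.}
\end{equation}
The second probability is positive by \ref{A3}.

\begin{proof}[Proof of Proposition \ref{Pmain}]
\emph{Step 1: an integral formula.} The time $\sigma$ is a stopping time of the natural filtration, so $I$ is predictable. The process $G$ is constant between events, and $Z$ has intensity $R$. Hence
\[
\E[e^{\ii\theta\cdot G_{\tau_n}};\,\tau_{n+1}\in I]
=\E\int_I\one_{\{Z_{t-}=n\}}e^{\ii\theta\cdot G_{t-}}\,\dd Z_t
=\E\int_I\one_{\{Z_t=n\}}e^{\ii\theta\cdot G_t}R_t\,\dd t .
\]
The last integrand is $O(n)$ by \eqref{lin}. So for each $\ell$ we may discard an event of negligible probability.

Let $\G$ be generated by $\F$ and by the lives in generations $0,\dots,h$ of the subtrees of all $u\in\cL$. By \ref{C1}, the triple $(Z^\circ,R^\circ,G^\circ)$ is $\G$-measurable. The triples $(Z_u,R_u,G_u)$ are independent given $\G$. Put
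\[
\Psi=\E[R_te^{\ii sZ_t+\ii\theta\cdot G_t}\mid\G].
\]
By Lemma \ref{Learly} and Fourier inversion, up to a negligible error,
\begin{equation}\label{formula}
\P(\tau_n<\infty)\,\E e^{\ii\theta\cdot\bar F_n}=\int_{\ell_-}^{\ell_+}\E\Big[\one_{\Omega_M}\frac1{2\pi}\int_{-\pi}^\pi e^{-\ii sn}\Psi\,\dd s\Big]\frac{\dd\ell}\ell .
\end{equation}

\emph{Step 2: large frequencies.} Put $\Psi_u=\E[e^{\ii sZ_u+\ii\theta\cdot G_u}\mid\G]$ and $\Psi_u'=\E[R_ue^{\ii sZ_u+\ii\theta\cdot G_u}\mid\G]$. Then
\begin{equation}\label{prod}
\Psi=e^{\ii sZ^\circ+\ii\theta\cdot G^\circ}\Big(R^\circ\prod_u\Psi_u+\sum_v\Psi'_v\prod_{u\ne v}\Psi_u\Big).
\end{equation}
The pairs $(\Psi_u,\Psi_u')$ are independent given $\F$. Lemmas \ref{Lvar}, \ref{Ldecay} and \ref{Learly} give, on $\Omega_M$,
\[
\E[\,|\Psi|\mid\F]\le CnM\exp\big(-cM\min(1,\,s^2\ell^2+|\theta|^2\ell)\big).
\]
This is negligible if $|\theta|>\theta_n$, which proves the proposition for such $\theta$. It is also negligible if $|s|>M^{-1/2+\delta}/\ell$. We may therefore assume
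\begin{equation}\label{central}
|\theta|\le\theta_n,\qquad|s|\le M^{-1/2+\delta}/\ell .
\end{equation}
Then the vector $y=(s\ell,\theta\sqrt\ell)$ satisfies $|y|\le M^{-2/5}$.

\emph{Step 3: Taylor expansion.} Fix a large integer $J>1+1/\rho$. Only those $u\in\cL$ with $\omega_u\ge1/\ell$ contribute at time $t$. By Lemma \ref{Learly}(ii) there are at most $n$ of them. Let $Y_u$ be the series \eqref{Y} formed with $(Z_u,R_u,G_u)$. Let $\Omega_{M,\ell}\in\G$ be the part of $\Omega_M$ on which, for all these $u$ and all $1\le|\nu|\le J$,
\[
\big|\E[Y_u^\nu\mid\G]\big|\le M^{\delta/J}(\ell\omega_u)^{w(\nu)},\qquad
\E\Big[\Big(\frac{Z_u+R_u}\ell+\frac{|G_u|}{\sqrt\ell}\Big)^{J+1}\Bigm|\G\Big]\le M^\delta,
\]
and on which also
\[
V:=\Var(Z_t\mid\G)\ge cM\ell^2 .
\]
Then $\P(\Omega_M\setminus\Omega_{M,\ell})$ is negligible. For the first two conditions this follows from Proposition \ref{Ptilt}, Lemma \ref{Lvar}(i) and Markov's inequality. For the third, Lemma \ref{Lvar} and the Paley--Zygmund inequality show that each individual in Lemma \ref{Learly}(i) independently contributes at least $c\ell^2$ to $V$ with probability at least $c$.

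We now work on $\Omega_{M,\ell}$. Define $L_\nu$ by the formal identity
\begin{equation}\label{Ldef}
\sum_\nu L_\nu\,\zeta^p\upsilon^{p'}\theta^q=(\zeta-\Lambda(\theta))Z^\circ+\upsilon R^\circ+\theta\cdot G^\circ+\sum_{u\in\cL}\log\E[Y_u\mid\G].
\end{equation}
Weights add under multiplication, so Lemma \ref{Learly} gives
\begin{equation}\label{Lbound}
|L_\nu|\le CM^{1+2\delta}\ell^{w(\nu)},\qquad1\le|\nu|\le J.
\end{equation}
Also $L_{1,0,0}=\E[Z_t\mid\G]\ge0$ and $L_{2,0,0}=V/2$.

For $|y|\le M^{-2/5}$ we have $|\Psi_u-1|\le1/2$. In this range, the derivatives in $y$ of order at most $J$ of $\log\Psi_u$ and of $\Psi_u'/(\ell\Psi_u)$ are $O(M^\delta)$. These functions thus equal their Taylor polynomials of degree $J-1$ up to $O(M^{\delta-2J/5})$. Now put
\[
\zeta=\ii s+\Lambda(\ii\theta).
\]
Since $\Lambda$ vanishes to second order, the map $y\mapsto(\zeta\ell,\ii\theta\sqrt\ell)$ and its inverse are polynomial maps with bounded coefficients and no constant term. We may therefore rewrite the Taylor polynomials in the new variables and truncate again at degree $J-1$, with the same error. For $\log\Psi_u$ and $\Psi_u'/\Psi_u$, the results are the truncated coefficients of $\upsilon^0$ and $\upsilon^1$ in $\log\E[Y_u\mid\G]$. Sum over $u$, and use \eqref{prod} and $|\Psi_u|\le1$. This gives
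\begin{equation}\label{Taylor}
\Psi=\exp\Big(\sum_{p+|q|<J}L_{p,0,q}\zeta^p(\ii\theta)^q\Big)\sum_{p+|q|<J}L_{p,1,q}\zeta^p(\ii\theta)^q+O(n^3M^{-2J/5}).
\end{equation}

\emph{Step 4: the Gaussian integral.} Put
\begin{equation}\label{norm}
z=\zeta\sqrt V,\qquad x=\frac{n-L_{1,0,0}}{\sqrt V},\qquad a_{p,q}=\frac{L_{p,0,q}}{V^{p/2}},\qquad b_{p,q}=\frac{L_{p,1,q}}{V^{(p+1)/2}} .
\end{equation}
Let $\mathsf b(z,\theta)=\sum b_{p,q}z^p\theta^q$ and $\mathsf a(z,\theta)=\sum a_{p,q}z^p\theta^q$. Both sums are over $p+|q|<J$, and the terms with $q=0$, $p\le2$ are omitted from $\mathsf a$. Since $-\ii sn=n\Lambda(\ii\theta)-n\zeta$, the main term in \eqref{Taylor} multiplied by $e^{-\ii sn}$ equals
\begin{equation}\label{integrand}
e^{n\Lambda(\ii\theta)-xz}\,e^{z^2/2}\,e^{\mathsf a(z,\ii\theta)}\,\mathsf b(z,\ii\theta)\sqrt V .
\end{equation}

The first factor has modulus $\exp(L_{1,0,0}\re\Lambda(\ii\theta))$. This is at most $1$, because $\Sigma$ is positive definite. Next, $|\Lambda(\ii\theta)|\sqrt V\le CM^{-1/2+6\delta}$, so the second factor is at most $Ce^{-s^2V/4}$ in modulus for every real $s$. By \eqref{Lbound},
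\begin{equation}\label{ab}
|a_{p,q}|\le CM^{1+2\delta-p/2}n^{\rho|q|},\qquad|b_{p,q}|\le CM^{1/2+2\delta-p/2}n^{\rho|q|}.
\end{equation}
Under \eqref{central} we have $|z|\le CM^{2\delta}$, and $n^\rho|\theta|\le M^{-9}$ by the choice of $K$. Hence $\mathsf a=O(M^{-2/5})$ and $\mathsf b=O(M)$. With an error of the size in \eqref{Taylor}, we may replace $e^{\mathsf a}\mathsf b$ in \eqref{integrand} by the polynomial
\[
Q=\mathsf b\sum_{j<J}\frac{\mathsf a^j}{j!}.
\]
After this replacement we extend the integral over $s$ to $\R$. The error is negligible, since $|s|\sqrt V\ge cM^\delta$ on the added range.

The variable $z$ now runs over a vertical line. By Cauchy's theorem we can move this line to the imaginary axis, and so
\[
\frac1{2\pi}\int_\R e^{-xz+z^2/2}z^p\sqrt V\,\dd s=H_p(x)\phi(x),
\]
where $H_p$ and $\phi$ are one-dimensional. Let $\Gamma(\theta)=\sum_q\Gamma_q\theta^q$ be obtained from $Q(z,\theta)$ by replacing each $z^p$ with $H_p(x)\phi(x)$. For $J$ large in terms of $A$ and $K$, formula \eqref{formula} gives the stated expansion with
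\begin{equation}\label{Pq}
P_q=\frac1{\P(\tau_n<\infty)}\int_{\ell_-}^{\ell_+}\E[\one_{\Omega_{M,\ell}}\Gamma_q]\,\frac{\dd\ell}\ell .
\end{equation}

Finally, $\Gamma_q$ is a fixed linear combination of products of the following form. There is one bounded factor $H_p(x)\phi(x)$, one factor $b_{\cdot,\cdot}$, at most $|q|$ factors $a_{\cdot,q'}$ with $q'\ne0$, and some bounded factors $a_{p'',0}$ with $p''\ge3$. The second indices add up to $q$. By \eqref{ab}, $\Gamma_q=O(M^{1+2|q|}n^{\rho|q|})$. Since $\log(\ell_+/\ell_-)=O(\log M)$, this gives the bound on $P_q$ for $q\ne0$. The value of $P_0$ follows by taking $\theta=0$.
\end{proof}

\section{Proof of the main results}\label{S7}

\subsection{The cumulants}

Define $\pi_q(n)$ by
\[
e^{-n\Lambda(\theta)}\E e^{\theta\cdot\bar F_n}=\sum_q\pi_q(n)\theta^q .
\]
Subtract $P(\theta)$ and put $\theta=\ii y/n$. By Proposition \ref{Pmain}, the resulting function of $y$ is $O(n^{-A})$ on $|y|\le1$. Its derivatives of each order are bounded there, because $|\bar F_n|\le Cn$ and $M^4n^\rho\le n$. Finite differences with step $n^{-A/(|q|+1)}$ therefore give
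\begin{equation}\label{piP}
\pi_q(n)=P_q+O(n^{|q|-A/(|q|+1)}).
\end{equation}
Take $A$ large and $M=\lfloor n^{1/K}\rfloor$. Then $\pi_q(n)=O(n^{|q|(\rho+4/K)})$, and the same bound holds for the coefficients of $\log\sum_q\pi_q(n)\theta^q$. That is,
\[
\kappa_q(F_n)=q!\,c_q\,n+O(n^{|q|(\rho+4/K)}),
\]
with $c_q=0$ for $|q|>1/\rho$.

The number $\rho+4/K$ can be taken arbitrarily close to $\rho_*$. So \eqref{cum} holds with $\kappa_q=\lim\kappa_q(F_n)/n$ if $|q|\rho_*<1$, and with $\kappa_q=0$ otherwise. Together with Lemma \ref{Lvar}(ii), this proves Theorem \ref{T1}, except for the bound on the third cumulants when $\rho_*\ge1/3$.

\subsection{The third cumulants}

Suppose that $\rho_*\ge1/3$, so that $\Lambda$ is quadratic. Let $\cE_0$ be the space of constants. Let $\cE_1$ be spanned by the functions $t^je^{zt}$, where $j<k_*$ and $z$ is a root with real part $\rho_*$. Let $\cE_2$ and $\cE_3$ be spanned by the products of two and of three such functions. If $\rho_*=1/3$, enlarge $\cE_3$ by the functions $t^je^t$ with $j\le3k_*-2$. These spaces are finite-dimensional and invariant under translation, and $\cE_a\cE_b\subseteq\cE_{a+b}$ for $a+b\le3$.

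For $\nu=(p,p',q)$ with $|q|\le3$, put
\[
\cE^\nu=e^{(p+p')t}\cE_{|q|},\qquad w_*(\nu)=p+p'+\rho_*|q| .
\]
Choose $\eta_0\in(0,1/12)$ so that no root has real part in $[\rho_*-\eta_0,\rho_*)$. If $\rho_*>1/3$, require also that $\eta_0<3\rho_*-1$.

\begin{lemma}\label{Lsharp}
Let $\nu\ne0$, $|q|\le3$ and $j\ge-1$. There is an $\A^{(j)}$-measurable element $\tilde Y^{\nu,j}$ of $\cE^\nu$, with coefficients $\Om(1)$, such that for every $\eta\in(0,\eta_0)$,
\[
\E[Y^\nu_t\mid\A^{(j)}]=\tilde Y^{\nu,j}(t)+\Om(e^{(w_*(\nu)-\eta)t}),\qquad t\in\R .
\]
\end{lemma}

\begin{proof}
For $t<0$ the left side vanishes and the main term is absorbed by the error. For $t\ge0$ we repeat the induction of Proposition \ref{Ptilt}. Powers of $t$ in the error terms are absorbed by using the induction hypothesis with a larger $\eta<\eta_0$.

Take conditional expectations in \eqref{terms}, first for $j\ge h$. The terms with $\nu_0\ne0$ belong to the error, since $\psi(t)=\Om(e^{\epsilon t})$ for every $\epsilon>0$ and $w_*(\nu_0)\ge\rho_*$. In the other terms, replace each factor by its main term. By Lemma \ref{Llife} the sums over the children converge, and by translation invariance they lie in $\cE^\nu$. So $\E[D^\nu_t\mid\A^{(j)}]$ has an expansion of the stated form, with zero main term if $|\nu|=1$. For $j<h$, take conditional expectations of this expansion.

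Now apply Lemma \ref{Lren} with $g=\E D^\nu$ and $x=w_*(\nu)-\eta$. If $w_*(\nu)<1$, then $\nu=(0,0,q)$ with $|q|\le2$, and the residue at $1$ vanishes by the choice of $c_q$. If $|\nu|=1$, the remaining residues come from the roots with real part $w_*(\nu)$, and they lie in $\cE^\nu$. If $|\nu|\ge2$ and $w_*(\nu)\ne1$, they come from the poles of $\hat g$. These poles are not roots, so the residues again lie in $\cE^\nu$. The only other case is $\rho_*=1/3$ and $\nu=(0,0,q)$ with $|q|=3$. There the order of the pole at $1$ may increase by one, which the definition of $\cE_3$ allows.

This proves the lemma for $j=-1$. As before, \eqref{rec} then gives it for all $j$.
\end{proof}

\begin{proposition}\label{Pthird}
There is $\eta'>0$ such that, for $|q|=3$,
\[
\kappa_q(F_n)=e_q(\log n)+O(n^{3\rho_*-\eta'})\qquad\text{for some }e_q\in\cE_3 .
\]
\end{proposition}

\begin{proof}
Fix $\eta<\eta_0$ and $1\le|q|\le3$. We evaluate \eqref{Pq}, which involves only those $L_\nu$ whose index in $\theta$ has degree at most $3$.

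In \eqref{Ldef}, drop the contributions of $u_1,\dots,u_M$. For every $u\in\cL$, replace $\E[Y^\nu_u\mid\G]$ by $\tilde Y_u^{\nu,h}(\log(\ell\omega_u))$. Call the resulting coefficients $\tilde L_\nu$. Since $\rho_*-\eta>\rho/2$, Lemmas \ref{Learly} and \ref{Lsharp} show the following on $\Omega_M$. As a function of $\log\ell$, $\tilde L_\nu$ lies in $\cE^\nu$ and has coefficients $\Om(M^{1+\delta})$. Moreover,
\begin{equation}\label{LL}
L_\nu-\tilde L_\nu=\Om(M^{1+\delta}\ell^{w_*(\nu)-\eta}).
\end{equation}

Put $\tilde V=2\tilde L_{2,0,0}$, and note that $\tilde V/\ell^2$ does not depend on $\ell$. Let $\tilde\Omega_M$ be the part of $\Omega_M$ on which the coefficients of these $\tilde L_\nu$, $|\nu|\le J$, are at most $M^{1+2\delta}$ in modulus, and $\tilde V\ge cM\ell^2/2$ with $c$ as in Step 3. This event depends on neither $n$ nor $\ell$. For large $K$, the probability of $\Omega_M\setminus\tilde\Omega_M$ is negligible, by \eqref{LL} and the lower bound on $V$.

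Define $\tilde x$, $\tilde a_{p,q}$, $\tilde b_{p,q}$ and $\tilde\Gamma_q$ from the $\tilde L_\nu$ as in Step 4. Each product in $\Gamma_q$ has at most four unbounded factors, the functions $H_p\phi$ are Lipschitz, and $n/M^2\le\ell\le n$. So \eqref{LL} gives, outside an event of negligible probability,
\[
|\Gamma_q-\tilde\Gamma_q|\le CM^{C_0}n^{|q|\rho_*-\eta},
\]
where $C_0$ is an absolute constant. In particular $C_0$ does not depend on $J$ or $K$. The exceptional events contribute negligibly, since $\one_{\Omega_{M,\ell}}\Gamma_q$ and $\one_{\tilde\Omega_M}\tilde\Gamma_q$ are bounded by a power of $M$. Choose $K\ge2C_0/\eta$, and then choose $A$ and $J$ large.

Substitute $\ell=n\lambda$ in \eqref{Pq}. The range of $\lambda$ is $[M^{-1-2\delta},M^{-1+\delta}]$, which does not depend on $n$. By \eqref{norm}, for fixed $\lambda$ the quantities $\tilde x$, $\tilde a_{p,0}$ and $\tilde b_{p,0}$ do not depend on $n$ either. As functions of $\log n$, the quantities $\tilde a_{p,q'}$ and $\tilde b_{p,q'}$ lie in $\cE_{|q'|}$. Hence $\tilde\Gamma_q$ lies in $\cE_{|q|}$. By \eqref{surv}, \eqref{Pq} and \eqref{piP}, there is therefore $g_M\in\cE_{|q|}$ such that
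\[
\pi_q(n)=g_M(\log n)+O(n^{|q|\rho_*-\eta/2}),\qquad M^K\le n\le M^{2K}.
\]

It remains to remove the dependence on $M$. Put $N=(2M)^K$. For $N\le n\le2N$ the last formula holds with both $M$ and $2M$. So the function $(g_{2M}-g_M)(\log N+\cdot)$ is $O(N^{|q|\rho_*-\eta/2})$ on a grid of mesh at most $1/N$ in $[0,\log2]$. As $\cE_{|q|}$ has finite dimension, its coefficients obey the same bound. Translating back shows that the coefficients of $g_{2M}-g_M$ are $O(N^{-\eta/3})$.

Hence $g_M$ converges geometrically along the powers of $2$, to some $g\in\cE_{|q|}$. Taking for $M$ the largest power of $2$ with $M^K\le n$ gives
\[
\pi_q(n)=g(\log n)+O(n^{|q|\rho_*-\eta/4}).
\]
Since $\Lambda$ is quadratic, a third cumulant divided by $q!$ is the corresponding coefficient of $\log\sum_q\pi_q(n)\theta^q$. The proposition follows with $\eta'=\eta/5$.
\end{proof}

By \eqref{rate}, every $e\in\cE_3$ satisfies $e(\log n)=O(n^{3/2}\Delta_n)$. This completes the proof of Theorem \ref{T1}.

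\subsection{Proof of Theorems \ref{T2} and \ref{T3}}

By Theorem \ref{T1}, for $|q|\ge3$,
\[
\kappa_q(F_n^*)=O(n^{1-|q|/2}+n^{|q|(\rho-1/2)})=O(\varepsilon_n^{|q|}).
\]
We also have the formal identity
\begin{equation}\label{GC}
\sum_q\beta_q(n)\frac{\theta^q}{q!}=\exp\Big(\sum_{|q|\ge3}\kappa_q(F_n^*)\frac{\theta^q}{q!}\Big).
\end{equation}
So $\beta_q(n)=O(\varepsilon_n^{|q|})$ for all $q$, and $\beta_q(n)=\kappa_q(F_n^*)=O(\Delta_n)$ for $|q|=3$.

We claim that for every $A'$ and all sufficiently large $k$, uniformly for $\theta=\Sigma_n^{-1/2}y\in\Theta$,
\begin{equation}\label{cf}
\E e^{\ii y\cdot F_n^*}=e^{-|y|^2/2}\Big(1+\sum_{3\le|q|\le k}\beta_q(n)\frac{(\ii y)^q}{q!}\Big)+O(n^{-A'}).
\end{equation}
Apply Proposition \ref{Pmain} with $M=\lfloor n^{1/K}\rfloor$. If $|\theta|>\theta_n$, both sides are $O(n^{-A'})$. If $|\theta|\le\theta_n$, then $M^4n^\rho|\theta|\le M^{-5}$. So $\log P(\ii\theta)$ differs from its Taylor polynomial of degree $k$ by $O(M^{-5k})$. Take $A$ large in terms of $k$. By \eqref{piP}, we may then replace each $P_q$ by $\pi_q(n)$ in that Taylor polynomial. For $k\ge\deg\Lambda$ we obtain
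\[
\E e^{\ii y\cdot F_n^*}=\exp\Big(-\frac{|y|^2}2+\sum_{3\le|q|\le k}\kappa_q(F_n^*)\frac{(\ii y)^q}{q!}\Big)+O(M^{-5k}).
\]
Here $\varepsilon_n|y|\le C\varepsilon_nM^{2\delta}\le n^{-c}$. Expanding the exponential by \eqref{GC} gives a further error $O(n^{-c(k+1)})$. This proves \eqref{cf}.

\begin{proof}[Proof of Theorem \ref{T3}]
Under \ref{C3} we have $\Theta=[-\pi,\pi]^d$. Insert \eqref{cf} in
\[
\P(F_n=x)=(2\pi)^{-d}\int_\Theta e^{-\ii\theta\cdot x}\,\E e^{\ii\theta\cdot F_n}\,\dd\theta
\]
and extend the Gaussian integrals to $\R^d$. This gives $\sup_x|\mathcal R_{n,k'}(x)|=O(n^{-A'})$ for all large $k'$. Since $|F_n|\le Cn$, and the Gaussian terms are exponentially small outside a ball of radius $O(n)$, we also have $\sum_x|\mathcal R_{n,k'}(x)|=O(n^{d-A'})$.

Given $k$, move the terms with $k<|q|\le k'$ into the remainder. Each contributes $O(|\beta_q(n)|)$ to the left side of \eqref{Edgeerr}. With $A'$ large, this proves \eqref{Edgeerr}. For $k=2$ the total is $O(\Delta_n+\varepsilon_n^4)$, and $\varepsilon_n^4=O(n^{-c}\Delta_n)$ when $\rho$ is close enough to $\rho_*$.
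\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Formula \eqref{cf} holds for $|y|\le c\sqrt n$. The error in it is also $O(|y|)$, because it vanishes at $0$ and has a bounded derivative. Esseen's smoothing inequality \cite[Section XVI.3]{Feller} therefore gives, uniformly in $y$,
\[
\P(F_n^*\le y)=\Phi(y)-\frac{\kappa_3(F_n^*)}6(y^2-1)\phi(y)+O(n^{-1/2}+\varepsilon_n^4).
\]
With $\rho$ close to $\rho_*$, this proves \eqref{BE}.

Suppose that $\rho_*>1/3$ and $k_*=1$. The last error term is then $O(n^{3\rho_*-3/2-\eta})$ for some $\eta>0$. Also $\sup_y|y^2-1|\phi(y)=(2\pi)^{-1/2}$. By Proposition \ref{Pthird} and Theorem \ref{T1}, the second assertion holds with
\[
\Pi(t)=\frac{e^{-3\rho_*t}e_3(t)}{6\sqrt{2\pi}\,\Sigma^{3/2}} .\qedhere
\]
\end{proof}

\appendix
\section{The roots for preferential attachment}

Here we use the original time scale of Example \ref{ExPA}.

\begin{lemma}\label{LPA}
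If $w_k=(k+1)^\gamma$ with $0<\gamma<1$, then $\rho_*\le1-1/\alpha<\gamma/(1+\gamma)$.
\end{lemma}

\begin{proof}
For $x>0$, the function $\hat\mu(x)=\sum_{k\ge0}\prod_{i\le k}w_i/(x+w_i)$ increases with each weight. Comparison with the weights $1$ and $1+\gamma k$ gives $1<\alpha<1+\gamma$.

Let $D$ be the birth process with rates $w_k$, and $D'$ the one with rates $w_{k+1}$. Write $\E_k$ for expectation when the initial state is $k$. Comparing the densities of the paths gives
\[
\frac{\E_kw_{D_t}}{w_k}=\E_k\exp\int_0^t(w_{D'_s+1}-w_{D'_s})\,\dd s .
\]
By concavity of $w$ and a monotone coupling, the right side is nonincreasing in $k$. So the density $g(t)=\E_0w_{D_t}$ of $\mu$ satisfies $g(t+s)\le g(t)g(s)$.

Put $V(t)=\int_0^\infty e^{-\alpha s}g(t+s)\,\dd s$. Then $V(0)=1$, $V\le g$ and $V'=\alpha V-g\le(\alpha-1)V$. It follows that $1-\hat\mu(z)=(z-\alpha)\hat V(z)$. For $x>\alpha-1$, the function $e^{-xt}V(t)$ is positive, integrable and strictly decreasing. Hence $\hat V(x)>0$, and $\operatorname{Im}\hat V(x+\ii y)\ne0$ for $y\ne0$. So $\alpha$ is the only root with real part greater than $\alpha-1$.
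\end{proof}

\end{document}
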